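\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb}

\nolinenumbers
\hideLIPIcs

\title{Bicriteria approximation for {\em k}-edge-connectivity without uncrossing}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Bicriteria approximation for {\em k}-edge-connectivity without uncrossing}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Design and analysis of algorithms}
\keywords{edge-connectivity, iterative relaxation, extreme points, perturbation}

\def\LL{{\cal L}}
\def\TT{{\cal T}}
\def\de{\delta}
\def\eps{\varepsilon}
\def\empt{\emptyset}
\def\sem{\setminus}
\def\kECSS{{\sc $k$-ECSS}}
\def\kECSM{{\sc $k$-ECSM}}

\begin{document}

\maketitle

\begin{abstract}
The {\sc $k$-Edge-Connected Spanning Subgraph} ({\kECSS}) problem asks for a cheapest way to
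make a graph $k$-edge-connected using edges from a given set.
Nutov and Cohen showed that connectivity $k-4$ can be reached in polynomial time
without paying more than the value of the Cut-LP.
Kumar and Swamy, and independently Nutov, reached $k-2$ for even $k$ and $k-3$ for odd $k$,
by an algorithm that drops the constraints of nearly covered cuts.
The hard part of their analysis is to uncross the tight cuts that remain.

We give a short proof of these results in which nothing is uncrossed.
After a complete graph of tiny weight is added, two tight cuts cannot cross at all,
so a basis of the perturbed system is already a laminar basis of the original one.
The same proof gives the known bicriteria approximation $(3/2,k-1)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s:intro}
%%%%%%%%%%%%%%%%%%%%

Call a graph {\bf $k$-edge-connected} if at least $k$ edges leave every nonempty proper subset of its nodes.
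This paper is about the following problem.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc $k$-Edge-Connected Spanning Subgraph} ({\kECSS}) \\
{\em Input:} \ \ An integer $k$ and a multigraph $G=(V,E)$ in which each edge $e$ has a cost $c_e \ge 0$. \\
{\em Output:} A cheapest edge set $I \subseteq E$ for which $(V,I)$ is $k$-edge-connected.
\end{minipage}} \end{center}

Ratio $2$ is classical for this problem \cite{KV,J}, and much cheaper solutions exist if a little connectivity is given up.
An {\bf $(\alpha,k')$-approximation} is a polynomial time algorithm that returns a
$k'$-edge-connected spanning subgraph whose cost is at most $\alpha$ times the value of the
Cut-LP for {\kECSS} (see Section~\ref{s:algo}).
Hershkowitz, Klein, and Zenklusen \cite{HKZ} obtained a $(1,k-10)$-approximation,
and the main theorem of Nutov and Cohen \cite{NC} is a $(1,k-4)$-approximation.
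Both algorithms contract node sets and insert virtual ``ghost'' edges.
Kumar and Swamy \cite{KS}, and later but independently Nutov \cite{N},
dispensed with these operations and proved the following stronger statement, for which we give a simpler proof.

\begin{theorem} \label{t:main}
{\kECSS} has a $(1,k-2)$-approximation for even $k$ and a $(1,k-3)$-approximation for odd $k$.
In particular, it has a $(1,k-4)$-approximation for every $k$.
\end{theorem}

In the variant {\kECSM}, an edge may be bought any number of times.
By a scaling reduction of \cite{HKZ}, Theorem~\ref{t:main} yields ratio $1+2/k$ for {\kECSM} when $k$ is even
and $1+3/k$ when $k$ is odd; see \cite{KS} for the details.

Our proof also covers a second result of \cite{KS,N}, which strengthens the $(3/2,k-2)$-approximation of \cite{NC}.

\begin{theorem} \label{t:main'}
{\kECSS} has a $(3/2,k-1)$-approximation for every $k$.
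\end{theorem}

The theorems and the algorithms are those of \cite{KS,N}.
What is new here is the proof of the step on which they rest:
even after the nearly covered cuts are dropped, a fractional extreme point is determined by a laminar family of tight cuts.
The shortest earlier proof that we know is in \cite{N}.
It takes two crossing tight cuts $A,B$, distinguishes cases by which of their four corners were dropped,
and shows in each possible case how to replace $A$ or $B$ by tight corners.
One case needs a non-standard relation, which expresses the incidence vector of $A$ through those of $B$, $A \cup B$, and $B \sem A$.
A laminar basis is then extracted by an extremal argument on the number of overlapping sets.
We replace all of this by two observations.
\begin{itemize}
\item
If every pair of nodes carries some positive weight on top of the edges already chosen,
then two tight cuts never cross (Lemma~\ref{l:cross}). The proof has no cases.
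\item
Adding weight $\eps$ to every pair of nodes moves the constraint of a cut $S$ by $\eps|S||V \sem S|$.
Any vertex of the moved tight constraints then supplies a laminar basis (Lemma~\ref{l:laminar}).
\end{itemize}
The perturbation appears only in the analysis.
Apart from basic facts on polyhedra, we use outside results only to solve the LP, and they are the same standard tools as in \cite{N}.

Several ingredients come from earlier work.
Parity is used as in \cite{KS,N}; inequality~(\ref{e:half}) below is a lemma of \cite{N}, and has a precursor in \cite{NC}.
The counting argument of Lemma~\ref{l:count} is Jain's \cite{J}.
Perturbing the right-hand side is an old remedy for degeneracy \cite{C}.
The quantity $|S||V \sem S|$ is the customary potential for uncrossing {\em dual} solutions,
a technique that goes back at least to Edmonds and Giles \cite{EG} (see also \cite{H}),
and Lemma~\ref{l:laminar} can be read as a primal form of that technique.

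We briefly mention other related work.
Pritchard \cite{P} proved that {\kECSS} is APX-hard for every $k \ge 2$, so a $(1,k)$-approximation would imply P = NP.
For unit costs, LP rounding gives ratio $1+O(1/k)$ \cite{GGTW}.
Iterative rounding was introduced by Jain \cite{J}, and its combination with the dropping of constraints
is best known from the work of Singh and Lau on degree bounded spanning trees \cite{SL}.
Recently Fu, Klein, and Koh \cite{FKK} gave a $(1,k-1)$-approximation for $k=3$ by a different method;
to our knowledge, this guarantee remains open for larger $k$.

Section~\ref{s:algo} states the algorithm and the one lemma about extreme points that it needs.
Section~\ref{s:cut} derives Theorem~\ref{t:main} from this lemma, and Section~\ref{s:main} proves the lemma.
Section~\ref{s:main'} lists the changes needed for Theorem~\ref{t:main'}.

%%%%%%%%%%%%%%%%%%%%
\section{The Algorithm} \label{s:algo}
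%%%%%%%%%%%%%%%%%%%%

A {\bf cut} is a set $S$ with $\empt \ne S \subsetneq V$, and we write $\bar{S}=V \sem S$.
Given an edge set $F$ and disjoint $S,T \subseteq V$, we write $\de_F(S,T)$ for the edges of $F$ joining $S$ to $T$,
and $d_F(S,T)$ for their number. The second argument is omitted when $T=\bar{S}$.
For a vector $x$ indexed by edges, $x(F)$ is the sum of its entries over $F$.
The {\bf Cut-LP}, which we assume to be feasible, is
\[
\tau=\min\left\{c^T x \ : \ x \in [0,1]^E, \ \ x(\de_E(S)) \ge k \mbox{ for every cut } S\right\} .
\]

Replacing an odd $k$ by $k-1$ does not increase $\tau$, so it suffices to prove Theorem~\ref{t:main} for even $k$.
For $k \le 2$ the empty edge set is a solution.
Hence, until Section~\ref{s:main'}, {\em $k$ is even and $k \ge 4$}.

The algorithm keeps a set $I$ of chosen edges and a disjoint set $F$ of undecided edges.
A cut $S$ is {\bf open} if $d_I(S) \le k-3$. Note that $S$ is open exactly when $\bar{S}$ is.
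Our goal is to leave no cut open, and only the open cuts keep their constraints:
\[
P(I,F)=\left\{x \in [0,1]^F \ : \ d_I(S)+x(\de_F(S)) \ge k \mbox{ for every open cut } S\right\} .
\]

\begin{algorithm}[H]
\caption{Connectivity $k-2$ at cost at most $\tau$, for even $k$ \cite{KS,N}} \label{alg:main}
$I \gets \empt$, $F \gets E$ \\
\While{$F \ne \empt$}
{
find an extreme point $x$ of $P(I,F)$ that minimizes $\sum_{e \in F} c_e x_e$ \\
$I \gets I \cup \{e \in F: x_e=1\}$ \\
$F \gets \{e \in F: 0<x_e<1\}$
}
\Return{$I$}
\end{algorithm}

\medskip

The next lemma, proved in Section~\ref{s:main}, says that every iteration makes progress.

\begin{lemma} \label{l:main}
If $F \ne \empt$, then every extreme point of $P(I,F)$ has an entry equal to $0$ or $1$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%
\section{Cost, connectivity, and running time} \label{s:cut}
%%%%%%%%%%%%%%%%%%%%

\begin{lemma} \label{l:correct}
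Algorithm~\ref{alg:main} stops within $|E|$ iterations, and its output satisfies
$c(I) \le \tau$ and $d_I(S) \ge k-2$ for every cut $S$.
\end{lemma}
\begin{proof}
We claim that between iterations there is always a point $x \in P(I,F)$ with
$c(I)+\sum_{e \in F}c_ex_e \le \tau$.
At the start, an optimal Cut-LP solution is such a point.
If such a point exists, then the minimizer found in line~3 is also one.
Lines~4 and~5 change neither $c(I)+\sum_{e \in F}c_ex_e$ nor any of the sums $d_I(S)+x(\de_F(S))$,
and they create no new open cut. So the restriction of $x$ to the new $F$ proves the claim.

By Lemma~\ref{l:main}, $F$ shrinks in every iteration.
Once $F=\empt$, the claim says that $c(I) \le \tau$ and that every open cut has $d_I(S) \ge k$.
The latter means that no cut is open.
\end{proof}

To implement line~3 we follow \cite{N} and use two standard facts.
First, an optimal extreme point of a rational polytope whose inequalities have polynomial size
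can be computed in polynomial time, given a polynomial time separation oracle \cite{GLS}.
Second, in a graph with nonnegative capacities and minimum cut capacity $\lambda>0$,
all cuts of capacity at most $2\lambda$ can be listed in deterministic polynomial time \cite{NNI}.

\begin{lemma} \label{l:impl}
The polytope $P(I,F)$ has a polynomial time separation oracle.
\end{lemma}
\begin{proof}
After checking that $x \in [0,1]^F$, give capacity $1$ to the edges of $I$ and capacity $x_e$ to each $e \in F$.
We are looking for an open cut of capacity below $k$.
Let $\lambda$ be the capacity of a minimum cut.
If $\lambda<k-2$, then this minimum cut is open, and we return it.
Otherwise $k \le 2(k-2) \le 2\lambda$, so we can list all cuts of capacity below $k$ and test whether one of them is open.
\end{proof}

Theorem~\ref{t:main} follows from these two lemmas, so only Lemma~\ref{l:main} is left to prove.

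%%%%%%%%%%%%%%%%%%%%
\section{Extreme points (Lemma~\ref{l:main})} \label{s:main}
%%%%%%%%%%%%%%%%%%%%

Cuts $A,B$ {\bf cross} if their four {\bf corners} $A \cap B$, $\bar{A} \cap \bar{B}$, $A \sem B$, $B \sem A$ are all nonempty.
A family of sets is {\bf laminar} if any two of its members are disjoint or nested.
Given a weight $w(u,v)$ for each unordered pair of distinct nodes,
let $w(S,T)$ be the total weight between disjoint sets $S$ and $T$, and let $w(S)=w(S,\bar{S})$.
For disjoint $X,Y$ we have
\begin{equation} \label{e:pair}
2w(X,Y)=w(X)+w(Y)-w(X \cup Y) \ ,
\end{equation}
and the same identity holds for $d_I$.

\begin{lemma} \label{l:cross}
Suppose that $w(u,v)>d_I(u,v)$ for all distinct $u,v \in V$, and that $w(S) \ge k$ for every open cut $S$.
Then no two open cuts of weight exactly $k$ cross.
\end{lemma}
\begin{proof}
Suppose that open cuts $A,B$ of weight $k$ cross. All weights are positive, so
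\begin{align*}
w(A \cap B)+w(\bar{A} \cap \bar{B}) &= w(A)+w(B)-2w(A \sem B,B \sem A)<2k \ , \\
w(A \sem B)+w(B \sem A) &= w(A)+w(B)-2w(A \cap B,\bar{A} \cap \bar{B})<2k \ .
\end{align*}
Pick a corner $X$ of weight below $k$ from the first line, and a corner $Y$ of weight below $k$ from the second.
Neither $X$ nor $Y$ is open.
Their union is one of $A,B,\bar{A},\bar{B}$, so it is open and has weight $k$.
By (\ref{e:pair}) for $d_I$, we have $2d_I(X,Y) \ge 2(k-2)-(k-3)=k-1$, and as $k$ is even,
\begin{equation} \label{e:half}
2d_I(X,Y) \ge k \ .
\end{equation}
But (\ref{e:pair}) for $w$ gives $2d_I(X,Y) \le 2w(X,Y)<k+k-k=k$, a contradiction.
\end{proof}

Given $x \in P(I,F)$, call a cut $S$ {\bf tight} if it is open and $d_I(S)+x(\de_F(S))=k$.
Call a family of cuts {\bf independent} if the incidence vectors in $\mathbb{R}^F$ of their edge sets $\de_F(S)$
are linearly independent.

\begin{lemma} \label{l:laminar}
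Let $x$ be an extreme point of $P(I,F)$ with $0<x_e<1$ for all $e \in F$.
Then there is an independent laminar family of $|F|$ tight cuts.
\end{lemma}
\begin{proof}
Let $\TT$ be the family of tight cuts, and consider the polyhedron
\[
Q=\left\{z \in \mathbb{R}^F \ : \ z(\de_F(S))+|S||\bar{S}| \ge 0 \mbox{ for every } S \in \TT\right\} .
\]
It contains $0$. Its constraint matrix has rank $|F|$, because $x$ is an extreme point at which no bound $0 \le x_e \le 1$ is attained.
Hence $Q$ has a vertex $z$, and there is an independent family $\LL \subseteq \TT$ of $|F|$ cuts
whose inequalities hold at $z$ with equality.

For $\eps>0$, put $y=x+\eps z$ and $w(u,v)=d_I(u,v)+y(\de_F(u,v))+\eps$. Then every cut $S$ has
\[
w(S)=\Big[d_I(S)+x(\de_F(S))\Big]+\eps\Big[z(\de_F(S))+|S||\bar{S}|\Big] \ .
\]
Thus $w(S) \ge k$ for $S \in \TT$, and $w(S)=k$ for $S \in \LL$.
For an open cut outside $\TT$, the first bracket exceeds $k$.
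So if $\eps$ is small enough, then $w(S) \ge k$ for every open cut, and also $y \ge 0$, which gives $w(u,v)>d_I(u,v)$.
By Lemma~\ref{l:cross}, no two members of $\LL$ cross.

Finally, fix a node $r$, and replace each member of $\LL$ that contains $r$ by its complement.
This does not affect tightness, independence, or crossing.
Two cuts that avoid $r$ and do not cross are disjoint or nested, so $\LL$ is now laminar.
\end{proof}

It remains to count. We include Jain's argument to keep the paper self-contained.

\begin{lemma}[Jain \cite{J}] \label{l:count}
Let $0<x_e<1$ for all $e \in F$, and let $\LL \ne \empt$ be an independent laminar family of cuts.
If for every $S \in \LL$ the sum $x(\de_F(S))$ is an integer and $d_F(S) \ge 4$, then $|\LL|<|F|$.
\end{lemma}
\begin{proof}
View $\LL$ as a forest under inclusion.
Let it have $a$ leaves, $s$ members with exactly one child, and $b$ members with two or more children; then $b<a$.
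Give each of the $2|F|$ edge ends to the smallest member of $\LL$ that contains it, if there is one.

A leaf $S$ receives at least $d_F(S) \ge 4$ ends.
Now let $S$ have exactly one child $C$, and let $D$ be the symmetric difference of $\de_F(S)$ and $\de_F(C)$.
By independence $D \ne \empt$. If $D=\{e\}$, then $x_e=|x(\de_F(S))-x(\de_F(C))|$ is an integer, which is impossible.
So $|D| \ge 2$. Each edge of $D$ has an end in $S \sem C$, hence $S$ receives at least $2$ ends.
Altogether $2|F| \ge 4a+2s>2(a+s+b)=2|\LL|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Suppose that an extreme point $x$ has $0<x_e<1$ for all $e \in F$, and take $\LL$ from Lemma~\ref{l:laminar}.
For $S \in \LL$, the sum $x(\de_F(S))=k-d_I(S)$ is an integer and is at least $3$.
All its terms are below $1$, so $d_F(S) \ge 4$.
Lemma~\ref{l:count} now gives $|\LL|<|F|$, whereas $|\LL|=|F|$.
\end{proof}

The proof of Theorem~\ref{t:main} is now complete.

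%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:main'}} \label{s:main'}
%%%%%%%%%%%%%%%%%%%%

The case $k=1$ is trivial, so let $k \ge 2$, of either parity. We change Algorithm~\ref{alg:main} in two ways.
\begin{enumerate}
\item
A cut $S$ is now open if $d_I(S) \le k-2$, and $P(I,F)$ is defined accordingly.
\item
Line~4 adds to $I$ the edges with $x_e \ge 2/3$, and line~5 keeps in $F$ those with $0<x_e<2/3$.
\end{enumerate}

\begin{lemma} \label{l:main'}
If $F \ne \empt$, then every extreme point of $P(I,F)$ has an entry that is $0$ or at least $2/3$.
\end{lemma}
\begin{proof}
The parity of $k$ and the threshold $k-3$ entered Lemmas~\ref{l:cross} and~\ref{l:laminar} only through (\ref{e:half}).
With the new threshold, $2d_I(X,Y) \ge 2(k-1)-(k-2)=k$, so both lemmas still hold.
Suppose that an extreme point $x$ has $0<x_e<2/3$ for all $e \in F$, and take $\LL$ from Lemma~\ref{l:laminar}.
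For $S \in \LL$, the sum $x(\de_F(S))=k-d_I(S)$ is an integer and is at least $2$, so $d_F(S) \ge 4$.
This contradicts Lemma~\ref{l:count}.
\end{proof}

The updates of $I$ and $F$ do not decrease any sum $d_I(S)+x(\de_F(S))$,
and do not increase $c(I)+\frac{3}{2}\sum_{e \in F}c_ex_e$, which is $\frac{3}{2}\tau$ for the first minimizer.
As in Lemma~\ref{l:correct}, the algorithm therefore stops within $|E|$ iterations, with $c(I) \le \frac{3}{2}\tau$
and with no open cut, that is, with $d_I(S) \ge k-1$ for every cut $S$.
The oracle of Lemma~\ref{l:impl} works with $k-1$ in place of $k-2$, since $k \le 2(k-1)$.
This proves Theorem~\ref{t:main'}.

\end{document}
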